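\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,hyperref}

\title[Relative Edgewise Domination]{Relative Edgewise Domination and the Projective Dimension of Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Projective dimension, depth, edge ideal, graph domination}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\begin{abstract}
Dao and Schweig bounded the projective dimension of an edge ideal from above in terms of two graph domination parameters, with a separate argument for each. We show that both parameters come from one function on the vertex subsets of the graph, and we bound this function by a short induction that uses only basic properties of depth. The resulting inequality contains both bounds and can be strictly stronger than their minimum.
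\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on $n$ vertices, let $I(G)\subseteq S$ be its edge ideal over a field $\kk$, and write $\pd(G)$ for the projective dimension of $S/I(G)$.

\begin{question}
How closely can $\pd(G)$ be estimated from the dominating sets of $G$?
\end{question}

Dao and Schweig gave the following answer. It involves the independent domination number $i(G)$, the edgewise domination number $\ep(G)$, and the independence domination number $\tau(G)$, all defined in Section~\ref{background}. The upper bound combines the two main theorems of their paper \cite[Theorems 4.3 and 4.4]{DS}.

\begin{theorem}[{\cite[Corollary 4.2]{DS}}]\label{main}
If $G$ has $n$ vertices, none of them isolated, then over every field
\[
n-i(G)\leq \pd(G)\leq n-\max\{\ep(G),\tau(G)\}.
\]
\end{theorem}

The purpose of this note is to give a simpler proof. In \cite{DS}, the bound for $\ep$ comes from a general theorem on hereditary classes of graphs, proved by a nested induction on deleted vertices. The bound for $\tau$ takes another induction, with three cases. Extensions to clutters appear in \cite{DS2,DS3}, and B\i y\i ko\u{g}lu and Civan \cite{BC} recover the bounds through the regularity of the subdivision graph of $G$.

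The work closest to ours is topological. Meshulam \cite{Mes} obtained domination bounds for the homology of the independence complex by comparing $G$ with two smaller graphs: one lacking an edge, and one lacking the whole neighborhood of that edge. Kim and Kim \cite{KK} extended this recursion to hypergraphs and used it to bound the Leray number of the noncover complex. By Hochster's formula and Terai's duality, their Theorem 1.6(b),(c), stated over $\mathbb{Z}_2$, gives the upper bounds above. They treat the two parameters separately, and estimate how each one changes along the recursion.

We also use Meshulam's recursion, in a standard algebraic form (compare \cite{HV}). The choice of an edge meeting a prescribed set is borrowed from the same line of work, where that set is independent; see \cite[Lemma 2.1(ii)]{KK}. What we add is the statement to which the recursion is applied, and it saves work in two ways.

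First, we dominate an \emph{arbitrary} set $X$ of vertices, using only edges that meet $X$. Taking all vertices gives $\ep(G)$ and taking independent sets gives $\tau(G)$, so a single argument proves both bounds. Second, the induction runs over subgraphs of $G$, but domination is always measured in $G$ itself. Thus we never compare the domination parameters of different graphs, and vertices that become isolated need no attention. Since we work directly with depth, no simplicial homology or duality is needed either.

Section~\ref{background} fixes notation and lists the textbook facts we use. Section~\ref{general} contains the induction, and Section~\ref{domination} deduces Theorem~\ref{main}. Section~\ref{further}, which is not needed for the proof, gives an example where our bound is stronger and an extension to clutters.

\section{Preliminaries and Background}\label{background}

\subsection{Graph Theory}

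Graphs are finite and simple. A subgraph need not be induced or spanning, and may be empty. We write $N_G(v)$ for the set of neighbors of $v$. For an edge $e=(x,y)$ we put $N_G(e)=N_G(x)\cup N_G(y)$; this set contains $x$ and $y$. The graph $G-e$ is obtained by deleting $e$ and keeping all vertices, and $G_e$ is obtained by deleting all vertices of $N_G(e)$.

For $G$ without isolated vertices, the parameters in Theorem~\ref{main} are as follows.
\begin{enumerate}
\item $i(G)$ is the least size of an independent set $D$ such that each vertex outside $D$ has a neighbor in $D$.
\item $\ep(G)$ is the least size of a set $F$ of edges with $V(G)=\bigcup_{e\in F}N_G(e)$.
\item $\tau(G)$ is the maximum of $\gamma_0(A,G)$ over independent sets $A$, where $\gamma_0(A,G)$ is the least size of a set $W$ of vertices with $A\subseteq\bigcup_{w\in W}N_G(w)$.
\end{enumerate}

\subsection{Algebraic Background}

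We regard vertices as variables. The edge ideal $I(H)$ of a graph $H$ is generated by the products $xy$ over all edges $(x,y)$, and we set
\[
R(H)=\kk[V(H)]/I(H).
\]
The empty graph has $R(H)=\kk$. Depth is taken with respect to the ideal of all variables. It is unaffected by variables that act as zero, and adjoining a polynomial variable raises it by one.

We use three standard facts about nonzero finitely generated graded modules over a polynomial ring $S$ in $n$ variables \cite[1.2.9, 1.2.13, and 1.3.3]{BH}.
\begin{itemize}
\item[(A)] (Depth Lemma) If $0\to L\to M\to Q\to 0$ is exact, then
\[
\depth Q\geq\min\{\depth M,\ \depth L-1\}.
\]
\item[(B)] If $P$ is an associated prime of $M$, then $\depth M\leq\dim S/P$.
\item[(C)] (Auslander--Buchsbaum) $\pd M=n-\depth M$.
\end{itemize}

\section{A General Bound on Depth}\label{general}

In this section and the next, $G$ is a fixed graph on $n$ vertices, none of them isolated.

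\begin{definition}\label{relative}
For $X\subseteq V(G)$, let $\ep(X,G)$ be the least size of a set $F$ of edges of $G$, \emph{each having an endpoint in $X$}, such that $X\subseteq\bigcup_{e\in F}N_G(e)$.
\end{definition}

\begin{observation}\label{easy}
We have $\ep(X,G)\leq |X|$. If $e$ is an edge of $G$ that meets $X$, then
\[
\ep(X,G)\leq \ep(X\setminus N_G(e),G)+1.
\]
\end{observation}

\begin{proof}
For the first inequality, choose one edge at each vertex of $X$. For the second, add $e$ to a set of edges realizing $\ep(X\setminus N_G(e),G)$.
\end{proof}

\begin{theorem}\label{depthbound}
For every subgraph $H$ of $G$ and every $X\subseteq V(H)$,
\[
\depth R(H)\geq \ep(X,G).
\]
\end{theorem}

The proof rests on the algebraic form of Meshulam's recursion, which we verify first.

\begin{lemma}\label{edge}
For any edge $e=(x,y)$ of a graph $H$,
\[
\depth R(H)\geq\min\{\depth R(H-e),\ \depth R(H_e)+1\}.
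\]
\end{lemma}

\begin{proof}
The ring $R(H)$ is the quotient of $R(H-e)$ by $xy$. The colon ideal $I(H-e):xy$ is generated by $I(H_e)$ and the variables in $N_H(e)\setminus\{x,y\}$. Hence, up to a shift of grading, there is an exact sequence
\[
0\longrightarrow R(H_e)[x,y]\xrightarrow{\ \cdot xy\ } R(H-e)\longrightarrow R(H)\longrightarrow 0.
\]
Its first term has depth equal to $\depth R(H_e)+2$. Apply (A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{depthbound}]
We induct on the number of edges of $H$, for all $X$ at once. If no edge of $H$ meets $X$ (in particular, if $H$ has no edges), then the variables in $X$ form a regular sequence on $R(H)$, so $\depth R(H)\geq|X|\geq\ep(X,G)$.

Otherwise, take any edge $e$ of $H$ that meets $X$. The subgraphs $H-e$ and $H_e$ have fewer edges than $H$. The first contains $X$, and the second contains $X\setminus N_G(e)$ because $N_H(e)\subseteq N_G(e)$. Lemma~\ref{edge}, the induction hypothesis, and Observation~\ref{easy} give
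\[
\depth R(H)\geq\min\{\ep(X,G),\ \ep(X\setminus N_G(e),G)+1\}=\ep(X,G).\qedhere
\]
\end{proof}

\section{Domination Parameters and Projective Dimension}\label{domination}

Taking $H=G$ in Theorem~\ref{depthbound} and using (C), we obtain the following.

\begin{corollary}\label{pdbound}
For every $X\subseteq V(G)$, we have $\pd(G)\leq n-\ep(X,G)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
By definition $\ep(V(G),G)=\ep(G)$, so $\pd(G)\leq n-\ep(G)$.

Next let $A$ be independent, and let $(a_1,w_1),\dots,(a_r,w_r)$ be edges realizing $\ep(A,G)$, with each $a_j\in A$. No vertex of $A$ is adjacent to any $a_j$, so every vertex of $A$ is adjacent to some $w_j$. Thus $\gamma_0(A,G)\leq\ep(A,G)$. Applying Corollary~\ref{pdbound} and maximizing over $A$ gives $\pd(G)\leq n-\tau(G)$.

The lower bound is the usual estimate by an associated prime, as in \cite{DS}. Let $D$ realize $i(G)$. Since $D$ is independent and every other vertex has a neighbor in $D$, the ideal $I(G):\prod_{v\in D}v$ is generated by the variables outside $D$. It is therefore an associated prime of $R(G)$. By (B) we have $\depth R(G)\leq|D|$, and by (C) we have $\pd(G)\geq n-i(G)$.
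\end{proof}

If a graph has isolated vertices, deleting them does not change its projective dimension, and the theorem applies to the graph that remains.

\section{Further Remarks}\label{further}

Theorem~\ref{main} uses only two kinds of sets $X$. Other choices can do better by an arbitrary amount, even for connected graphs.

\begin{example}
Take a path $a,b,c,d$, a disjoint pentagon $p_1,\dots,p_5$, and one more vertex $z$ adjacent to $b$ and $p_1$. Let $G$ consist of $r$ copies of this graph, with the copies of $z$ joined in a path. Then $n=10r$.

The copies of $(b,c)$, $(p_1,p_2)$, and $(p_3,p_4)$ show that $\ep(G)\leq 3r$. Each of $a,b,c,d,z$ is adjacent to $b$ or $c$, and the vertices of any independent subset of a pentagon have a common neighbor, so $\tau(G)\leq 3r$ as well. The upper bound of Theorem~\ref{main} is therefore at least $7r$.

Now let $X$ consist of all copies of $a,d,p_1,\dots,p_5$. If $e$ meets $X$, then $N_G(e)\cap X$ is a single copy of $a$, a single copy of $d$, or a proper subset of one pentagon. Hence $\ep(X,G)\geq 4r$, and Corollary~\ref{pdbound} gives $\pd(G)\leq 6r$. Equality holds, since the copies of $b,d,p_2,p_4$ show that $i(G)\leq 4r$.
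\end{example}

\begin{remark}
The same induction gives the bound for clutters in \cite[Theorem 3.2]{DS2}. Let $\mathcal C$ be a clutter on $V$ in which every vertex lies in an edge and every edge has at least two vertices. Let $N(e)$ be the union of the edges meeting $e$, and define $\ep(X,\mathcal C)$ as in Definition~\ref{relative}. Observation~\ref{easy} still holds.

Suppose that $X\subseteq U\subseteq V$, that $J\subsetneq\kk[U]$ is generated by squarefree monomials each supported inside an edge of $\mathcal C$, and that $J$ contains no variable of $X$. We claim that $\depth\kk[U]/J\geq\ep(X,\mathcal C)$, and we induct on the number of minimal generators of $J$.

If none of them involves a variable of $X$, the depth is at least $|X|$. Otherwise let $m$ be one that does, supported inside an edge $e$, and let $J'$ be generated by the others. Note that $\deg m\geq 2$. The proper ideal $J':m$ is generated by the monomials $m'/\gcd(m',m)$, where $m'$ runs over the minimal generators of $J'$. These avoid the variables of $m$, and any variable of $X$ among them lies in $N(e)$. Applying the induction hypothesis with the variables of $m$ removed from $U$, and then adjoining them again, we get
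\[
\depth\kk[U]/(J':m)\geq\ep(X\setminus N(e),\mathcal C)+2\geq\ep(X,\mathcal C)+1.
\]
Also $\depth\kk[U]/J'\geq\ep(X,\mathcal C)$ by induction. The claim follows from (A) and the exact sequence
\[
0\to\kk[U]/(J':m)\to\kk[U]/J'\to\kk[U]/J\to0.
\]
For $X=U=V$ and $J=I(\mathcal C)$, it reads $\pd(\kk[V]/I(\mathcal C))\leq|V|-\ep(\mathcal C)$.
\end{remark}

\end{document}
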